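# Specific heat of defects in the Haldane chain: power law and Schottky crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the low-temperature specific heat of the randomly diluted antiferromagnetic spin-1 chain, the model of Y₂BaNi₁₋ₓZnₓO₅, from its microscopic Hamiltonian. The results are proved for the isotropic chain and for sufficiently weak axial and rhombic anisotropies, with no expansion in them. The two leading couplings between the end spins of a segment have definite decay lengths $\xi_1\ge\xi_2$, which are the same for even and odd segments. At every concentration $x$, the zero-field specific heat is $T^{\alpha+o(1)}$ with $\alpha=\xi_2|\ln(1-x)|$. In a field we obtain the limiting Schottky anomaly in closed form. For the isotropic chain it passes from free $S=1/2$ moments to the singlet-triplet model as $x\ln(J/T)$ grows.

---

Haldane's prediction of a gap in antiferromagnetic chains of integer spin [1] led to an unexpected picture of chains that are cut. In the valence-bond-solid (VBS) model of Affleck *et al.* [2] each free end carries a spin 1/2, and numerical work finds the same in the spin-1 Heisenberg chain [3,4]. Resonance experiments on doped NENP detected these end spins [5]. The Schottky anomaly of Y₂BaNi₁₋ₓZnₓO₅, on the other hand, was fitted by Ramirez *et al.* [6] with a singlet-triplet model whose free moments have spin 1.

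Hallberg, Batista and Aligia [7] reconciled the two observations. They computed the lowest levels of segments with $N\le40$ sites, extrapolated them with an exponential fit, included the anisotropy to first order and summed over $N$. The same approach was later applied to resonance and magnetization data [8]. An exponential coupling between the ends also follows from an approximate field theory [9]. Two-spin models that take it as an input [10,11] give nonuniversal power laws, like those of Griffiths phases [12].

However, as $T\to0$ the relevant segments become arbitrarily long, and the specific heat depends on *lower* bounds for their exponentially small splittings. Neither a fit nor the known theorems provide these. The end states have been controlled near the VBS point [13]. For the Heisenberg chain, the gap has now been proved on even rings [14,15] and on odd chains with end fields [16]. Tasaki [17] included weak axial anisotropy and obtained the bulk limit with free ends, but left the four-level structure as an expectation.

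In this Letter we establish that structure, prove that each splitting has an exact exponential rate, and deduce the specific heat. The only computer-assisted input is the ring estimate of Ref. [14], stated below.

In units $J=k_B=g\mu_B=1$, a segment has the Hamiltonian $H_N-\mathbf B\cdot\mathbf S_{tot}$, with

$$H_N=\sum_{i=1}^{N-1}\mathbf S_i\cdot\mathbf S_{i+1}+\sum_{i=1}^N\sum_{a=1}^3D_a(S_i^a)^2,\qquad D_1\le D_2\le D_3 .\tag{1}$$

This is the model of Ref. [7]: the $D_a$ are its constants $E,-E,D$ in increasing order. We assume $|D|,|E|\le\delta$, where $\delta>0$ is an absolute constant. The specific heat per site is

$$C(\mathbf B,T)=\sum_{N\ge1}x^2(1-x)^NC_N(\mathbf B,T).\tag{2}$$

We regard $\{0,1,2,3\}$ as the group $Z_2\times Z_2$. Its characters are $\chi_a(q)=-1$ if $a,q$ are distinct and nonzero, and $\chi_a(q)=1$ otherwise. In the Cartesian basis, defined by $S^a|a\rangle=0$, the state $|a_1\dots a_N\rangle$ has *charge* $q=\sum a_i$. The symmetry $R_a=e^{i\pi S^a_{tot}}$ multiplies it by $\chi_a(q)$, and we set $R_0=1$. Let $\mathcal E_N^q$ be the lowest level of $H_N$ with charge $q$, and put $J_N^a=-\sum_q\chi_a(q)\mathcal E^q_N$.

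Throughout, $c$ and $K$ denote small and large positive constants that may change from line to line. We prove four statements.

**(A)** *For large $N$, all other levels lie at least $\gamma>0$ above the four $\mathcal E^q_N$. The Hamiltonian projected on these four states is that of two spins 1/2,*

$$H_{eff}=\text{const}+\sum_{a=1}^3\big[J_N^as_L^as_R^a-\mu_a(N)B_a(s_L^a+s_R^a)\big].\tag{3}$$

*Here $|\mu_a(N)|\to\mu_a>0$, and $\mu_a=1$ in the isotropic case.*

**(B)** *The couplings satisfy $(-1)^NJ^1_N\ge(-1)^NJ_N^2\ge|J_N^3|$. There are finite lengths $\xi_1\ge\xi_2>0$ such that, for $a=1,2$ and both parities of $N$,*

$$|J_N^a|=e^{-N/\xi_a+o(N)},\qquad |J_N^a|+J_N^3=e^{-N/\xi_a+o(N)} .\tag{4}$$

*The only exception is that the second quantity vanishes when $N$ is odd and $D_a=D_3$.*

**(C)** *For every $0<x<1$, as $T\to0$,*

$$c\,T^\alpha\le C(0,T)\le T^{\alpha-o(1)},\qquad\alpha=\xi_2|\ln(1-x)| .\tag{5}$$

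**(D)** *Let $\mathbf B=T\mathbf b$ with $\mathbf b$ fixed, and let $x,T\to0$ in any way with $x\ge T^{1/4}$. With $p_a=T^{x\xi_a}$ and $y^2=\sum_a\mu_a^2b_a^2$,*

$$\frac Cx=2p_1\,c_{1/2}(y)+\frac{p_2-p_1}{2}\,c_{1/2}(2\mu_1b_1)+\frac{1-p_2}{2}\,c_*+o(1).\tag{6}$$

*Here $c_S(y)=y^2\partial_y^2\ln\sum_{m=-S}^Se^{my}$ is the Schottky function. The last term has $c_*=0$ if $D_2<D_3$, $c_*=c_{1/2}(2\mu_1b_1)$ if $D_1<D_2=D_3$, and $c_*=c_1(|\mathbf b|)$ in the isotropic case.*

We begin with two bases in which $-H_N$ has no negative off-diagonal elements. The first is a form of the Kennedy-Tasaki transformation [18]. In the Cartesian basis, $-\mathbf S_i\cdot\mathbf S_{i+1}$ sends $|aa\rangle$ to $\sum_{k\ne a}|kk\rangle$, and sends $|ak\rangle$ to $-|ka\rangle$ for $k\neq a$. Let $\mathbf i_0=1$ and let $\mathbf i_1,\mathbf i_2,\mathbf i_3$ be the quaternion units. Multiply each basis vector by the sign in $\mathbf i_{a_1}\cdots\mathbf i_{a_N}=\pm\mathbf i_q$, and label it by the partial sums $h_i=a_1+\dots+a_i$. The labels are the four-colorings of a path, with neighboring colors different and ends $h_0=0$, $h_N=q$. In this basis

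$$H_N=\sum_iV(h_{i-1}+h_i)-\mathcal A,\qquad V(a)=\sum_{k\neq a}D_k,\tag{7}$$

where $\mathcal A$ has element 1 between colorings that differ at one position.

Any stretch with fixed ends can be recolored at will in two moves per position. One sweeps from left to right, and when the right neighbor holds the desired color one first moves it to a free color. By the Perron-Frobenius theorem, each $\mathcal E_N^q$ is therefore simple in its sector and has a positive eigenvector.

The second basis is Marshall's [19]. Let $a,k,l$ be the three axes, with $D_a\le D_k$. Quantize along $l$, take $S^\pm=S^a\pm iS^k$, and rotate the even sites by $\pi$ about $l$. The off-diagonal terms of $-H_N$ are then

$$\tfrac12(S_i^+S_{i+1}^-+S_i^-S_{i+1}^+),\qquad\tfrac14(D_k-D_a)\big[(S_i^+)^2+(S_i^-)^2\big].\tag{8}$$

The operator $F=(-1)^NR_a$ is the permutation $|m\rangle\to|-m\rangle$ of the basis, and $R_k=R_aR_l$ with $R_l=\pm1$ diagonal. Hence $F\pm R_k$ has nonnegative elements. The thermal averages $t_a=\langle R_a\rangle$ therefore obey

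$$(-1)^Nt_1\ge(-1)^Nt_2\ge|t_3| .\tag{9}$$

We next recall the spatial transfer operator [14,17]. Write $-\mathbf S_i\cdot\mathbf S_{i+1}=\sum_aL_i^aL^a_{i+1}$, where $L^a=-iS^a$ is real in the Cartesian basis. Expand $e^{-\beta H}$ in these bond terms. The *history* $\omega$ of a bond is a finite list of times in $(0,\beta)$ with labels $a$. The times carry Lebesgue measure, and the empty history $\emptyset$ has mass one.

For a rotation $R$, put $X_R(\omega,\omega')={\rm tr}[R\,W(\omega,\omega')]$. Here $W$ is the time-ordered product of the $L^a$ of both histories, with the single-ion evolution between them. This kernel is real, symmetric and Hilbert-Schmidt. The trace of $Re^{-\beta H}$ equals ${\rm Tr}X_R^n$ on a ring of $n$ sites and $(\emptyset,X_R^N\emptyset)$ on a segment. We write $X$ when $R=1$.

The colorings have their own transfer operator. It acts on time-periodic color paths $h(t)$, with the nonnegative kernel

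$$Y(h,h')=\exp\Big[-\int_0^\beta V(h+h')\,dt\Big],\qquad V(0)=\infty .$$

Then ${\rm Tr}\,Y^n$ is the partition function of (7) on the colorings of a ring. A path consists of an initial color and a *neutral* history, one whose labels sum to zero. Let $Y_a$ be the block of $Y$ on which a shift of all colors by $q$ acts as $\chi_a(q)$.

The block $Y_a$ is unitarily equivalent to the neutral block of $X_{R_a}$. Indeed, $L^k$ annihilates $|k\rangle$ and acts on the other Cartesian states as $\mathbf i_l\to\mathbf i_k\mathbf i_l=\mathbf i_l\mathbf i_k^{-1}$. Use the first form for $\omega$ and the second for $\omega'$. This gives $X_{R_a}(\omega,\omega')=Q(\omega)Q(\omega')Y_a(\omega,\omega')$, where $Q=\pm1$ is the ordered product of the units of a neutral history.

The result we take from Ref. [14] (Secs. 4 and 5) is the following. Suppose a family of even rings has partition functions $Z_n(\beta)={\rm Tr}X^n$, with $X$ self-adjoint and Hilbert-Schmidt. Define

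$$\Delta(n,\beta)=\max\Big\{1-\frac{Z_{2n}(\beta)}{Z_n(\beta)^2},\ 1-\frac{Z_{2n}(2\beta)}{Z_{2n}(\beta)^2}\Big\}.$$

*If $\Delta(n_0,\beta_0)\le1/100$ for one even $n_0\ge4$, then $\Delta(2^jn_0,2^j\beta_0)\le20^{-2^j}$ for all $j\geq0$. The isotropic spin-1 ring satisfies the hypothesis with $n_0=2304$, $\beta_0=784$.*

Whenever the hypothesis holds, there is a number $e_0$ such that, for all large $\beta$, the operator $\hat X=e^{\beta e_0}X$ has a simple dominant eigenvalue $\lambda$ with

$$\lambda=1+O(e^{-c\beta}),\qquad\sum_{\lambda_i\neq\lambda}|\lambda_i|^n\le e^{-cn}\quad(n\ge K\beta).\tag{10}$$

To see this, let $n=2^jn_0$ and $2^j\beta_0\le\beta\le2^{j+1}\beta_0$. The second ratio in $\Delta$ is the purity of the Gibbs state, a lower bound on the weight of its ground state. So the rings $n$ and $2n$ are in nondegenerate ground states, up to a weight $O(e^{-cn})$. The first ratio then gives $\mathcal E_{2n}=2\mathcal E_n+O(e^{-cn})$ for their energies, whence $\mathcal E_n=ne_0+O(e^{-cn})$. Thus ${\rm Tr}\hat X^{2n}$ and ${\rm Tr}\hat X^{n}$ are both $1+O(e^{-cn})$. Their ratio bounds $|\lambda|^n$ from below, and (10) follows. The sign of $\lambda$ is positive because odd rings have positive partition functions.

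We also need (10) for $Y$. Consider first the isotropic chain. The ground states just used are singlets, so the same two traces are $1+O(e^{-cn})$ for every $\hat X_R$. Each $X_R$ therefore has one dominant eigenvalue obeying (10), and it is positive by continuity in $R$. For $R=1$ it belongs to the neutral block, since removing one bond gives $(\emptyset,X^N\emptyset)\ge e^{-2\beta}{\rm Tr}X^N$.

For $R=R_a$ with $a\ne0$ it does not belong to that block, because ${\rm Tr}\,Y_a^n\le0$ for all odd $n$. To check this sign, project one bond on neutral histories. This amounts to averaging ${\rm Tr}\,R_ae^{-\beta H}$ over the four closing bonds $\sum_j\chi_q(j)S^j_nS^j_1$. In Marshall's basis they form two pairs. The members of a pair have equal diagonal parts and opposite off-diagonal parts, $\pm\frac12(S_n^+S_1^-+{\rm h.c.})$ or $\pm\frac12(S_n^+S_1^++{\rm h.c.})$. Odd orders in these parts cancel, even orders have nonnegative elements, and $R_a=-F$.

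Thus $Y$ obeys (10) in the isotropic case. Consequently $\Delta(n,\beta)<1/100$ for both $X$ and $Y$ at some finite $(n,\beta)$. This inequality persists for small $D$ and $E$, and the quoted result then gives (10) for both operators, uniformly in $|D|,|E|\le\delta$. They have the same $\lambda$ and $e_0$. The normalized dominant eigenvector $\psi$ of $Y$ is nonnegative and invariant under color shifts.

We now turn to open segments. For later use we deform their ends. Let $H_N(u,v)$ be $H_N$ with the last bond multiplied by $u$ and the term $(1-u)(1-2u)(S_N^d)^2$ added, and likewise with $v$ at the other end. The axis $d$ will be chosen below. Then $H_N(1,1)=H_N$, while at $u=0$ the last spin is detached and has the ground state $|d\rangle$.

The partition function of $H_N(u,v)-Ne_0$ at charge $q$ is the bilinear form $Z_N^q=(f_v^0,\hat Y^{N-2}f_u^q)$. The vector $f^q_u(h)$ is the weight of the end site between the path $h$ and the constant color $q$, times $u$ for each jump of $h$. Its norm is at most $e^{K\beta}$.

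Fix $u,v\in[0,1]$. The overlap $z_u=(\psi,f^q_u)$ is independent of $q$. It is at least $e^{-K\beta}$, as one sees by letting $N\to\infty$, because the segment and the ring differ by a bounded operator. Hence (10) gives

$$Z_N^q(\beta)=z_u(\beta)z_v(\beta)\,[1+O(e^{-c\beta})],\qquad K\beta\le N\le\beta^3 .\tag{11}$$

Let $\epsilon_0\le\epsilon_1\le\dots$ be the levels in this sector and $w_j$ their Gibbs weights. By (11), each power sum $P_m=\sum w_j^m=Z(m\beta)/Z(\beta)^m$ is independent of $N$ and $q$ up to a relative error $O(e^{-c\beta})$, provided $mK\beta\le N\le\beta^3$. The purity $P_2$ of a fixed Hamiltonian increases with $\beta$, and the errors are summable under doubling of $\beta$. So $P_2\ge P_*>0$ throughout this range, as in Ref. [17].

The elementary symmetric function $\sigma_r$ of the weights is a polynomial in $P_1,\dots,P_r$. It satisfies $\sigma_r\le1/r!$ and $\sigma_r(2\beta)\le\sigma_r(\beta)^2/P_*^r$. Choose $r$ with $r!P_*^r\ge10$, and let $\zeta(\beta)=\sigma_r/P_*^r$, evaluated at $N=\lceil\beta^2\rceil$. Then

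$$\zeta\le\tfrac1{10},\qquad\zeta(2\beta)\le\zeta(\beta)^2+O(e^{-c\beta}),\tag{12}$$

and induction gives $\zeta\le e^{-c\beta}$. Since $w_{r-1}^r\le\sigma_r$, the weights beyond the first $r$ contribute only $O(e^{-c\beta})$ to $P_2,P_4,\dots,P_{2r}$.

These power sums determine $w_0^2,\dots,w_{r-1}^2$ up to $O(e^{-c\beta})$, by Newton's identities and the Hölder continuity of the roots of a polynomial. Since $w_0\ge P_*$, both $\epsilon_0=-\beta^{-1}\ln(w_0Z)$ and $e^{-\beta(\epsilon_1-\epsilon_0)}=w_1/w_0$ are independent of $N$ and $q$ to the same accuracy. Compare $N$ with $N+1$, taking $\beta$ a small multiple of $N$. We obtain

$$\epsilon_0=\tau(u)+\tau(v)+O(e^{-cN}),\qquad\tau(u)=-\lim_{\beta\to\infty}\beta^{-1}\ln z_u .\tag{13}$$

For the gap $\gamma_N=\epsilon_1-\epsilon_0$, the comparison shows that $\min(\gamma_N,c)$ converges exponentially fast. So either $\gamma_N$ stays away from zero, or $\gamma_N=O(e^{-cN})$.

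Positivity excludes the second possibility. Suppose it occurs, with $u,v>0$. Take $\beta=\sqrt N$ and $\ell=\lceil K\beta\rceil$, and call $I=(h_\ell,\dots,h_{N-\ell})$ the interior of a coloring. Let $\mathcal K$ be the square root of the Gibbs state in the sector. Then $\mathcal K(h,h')^2$ is the joint probability of the colorings at imaginary times $0$ and $\beta/2$.

The law of the interior paths is a product of kernels $\hat Y$ times an end factor $(\hat Y^{\ell-1}f^0_v)\otimes(\hat Y^{\ell-1}f^q_u)$. On an even coloring ring of length $n=N$ or $N+1$, the end factor is instead the kernel of $\hat Y^{n-N+2\ell}$. After normalization, both factors approach $\psi\otimes\psi$ in $L^2$. The Hilbert-Schmidt norm of $\hat Y^{N-2\ell}$ is bounded, so by the Schwarz inequality the two laws differ by $o(1)$ in total variation.

On the ring the Gibbs state is nearly pure, by (10), and the two times are nearly independent. The joint law $\nu(I,I')$ of the two interiors of the segment is therefore within $o(1)$ of a product. Since $(\sqrt s-\sqrt{s'})^2\le|s-s'|$, the matrix $\bar{\mathcal K}(I,I')=\nu(I,I')^{1/2}$ satisfies

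$$\bar{\mathcal K}=|\rho\rangle\langle\rho|+o(1)\tag{14}$$

in norm, with $\rho$ a nonnegative unit vector.

Let $\phi_\pm$ be the normalized positive and negative parts of a real eigenvector of $\epsilon_1$. They are orthogonal, and each has mean energy at most $\epsilon_1$ because the off-diagonal elements are nonpositive. Jensen's inequality gives $(\phi_\pm,\mathcal K\phi_\pm)\ge w_0^{1/2}e^{-\beta\gamma_N/2}\ge c$. Let $\bar\phi_\pm(I)$ be the norm of $\phi_\pm$ at fixed interior. By the Schwarz inequality, $(\bar\phi_\pm,\bar{\mathcal K}\bar\phi_\pm)\ge c$. Equation (14) then gives $(\rho,\bar\phi_\pm)\ge c$, and hence $(\bar\phi_+,\bar{\mathcal K}\bar\phi_-)\ge c$.

The matrix $M=[KN-H_N(u,v)]/\min(u,v)$ is nonnegative, and its elements are at least 1 on the diagonal and on allowed moves. By the recoloring argument, $M^{4\ell}$ has elements at least 1 between any two colorings with the same interior. Therefore

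$$c\le(\bar\phi_+,\bar{\mathcal K}\bar\phi_-)\le(\phi_+,M^{4\ell}\mathcal KM^{4\ell}\phi_-)\le(KN)^{8\ell+1}\gamma_N .\tag{15}$$

For the last step, note that the operator is a function of the energy with Lipschitz constant at most $(KN)^{8\ell+1}$. We may subtract its value at $\epsilon_0$, since $\phi_+\perp\phi_-$, and then apply the Schwarz inequality. Thus $\gamma_N\ge e^{-K\sqrt N\ln N}$, a contradiction.

Each sector is therefore gapped, and with (13) this proves the first sentence of (A). If $u$ or $v$ vanishes, we have a shorter segment and a detached spin with a gap of its own, so each sector is again gapped. The derivatives of $H_N(u,v)$ are bounded uniformly in $N$. By compactness, one gap $\gamma$ serves for all $u,v\in[0,1]$ and all large $N$.

Analytic perturbation theory now gives a convex complex neighborhood $U=\bar U$ of $[0,1]$, independent of $N$; here the bar denotes complex conjugation. For $u,v\in U$, the eigenvalue $\epsilon_0$ of least real part in each sector is analytic and bounded. By (13) and Vitali's theorem, $\tau$ extends analytically to $U$ and

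$$\epsilon_0\to\tau(u)+\tau(v)\quad\text{uniformly on compact subsets of }U\times U.\tag{16}$$

To complete (A) we return to $u=v=1$ and project the total spin. The operator $S^a_{tot}$ is imaginary in the Cartesian basis and changes the charge by $a$. Reversing a product of $N$ quaternion units gives $(-1)^N$ times its conjugate. So the lowest state of charge 0 has reflection parity $(-1)^N$, the other three have the opposite parity, and $S^a_{tot}$ cannot connect charges $0$ and $a$. One matrix element remains for each axis, which gives (3).

Let $\Pi$ project on the four states, and put $m_i=\Pi S_i^a\Pi$. Take $\beta$ a small multiple of $N$. We have $1-w_0(\beta)\le w_1(\beta/2)/P_*=O(e^{-c\beta})$, so

$$\langle S_i^a(\beta/2)S_j^a(0)\rangle=\tfrac14{\rm tr}(m_im_j)+O(e^{-cN}).$$

The left side is a normalized product of operators $\hat X$, with at most two of them replaced by insertions of norm at most $e^{K\beta}$. By (10), any run of at least $N/5$ plain factors may be replaced by its dominant part, with error $O(e^{-cN})$.

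If $i=j$ is farther than $N/4$ from both ends, the result is that of an even ring. It is then $O(e^{-cN})$, because the ring is nearly in a real ground state, where $\langle S^a_i\rangle=0$. So these $m_i$ are exponentially small. If $i$ and $j$ are each within $N/4$ of an end, adding a site in the middle changes the result by $O(e^{-cN})$. Hence $2\mu_a(N)^2=\sum_{ij}{\rm tr}(m_im_j)$ converges.

In the isotropic chain the four states must form a singlet and a triplet, so $\mu_a=1$. There $P_2\to1$. By continuity at one $\beta$ and the monotonicity used above, $P_2\ge0.99$ for all larger $\beta$ and all small $D,E$. Then (12) holds with $r=2$ and uniform constants. The convergence of $\mu_a(N)^2$ is therefore uniform, so $\mu_a$ is continuous and is positive for small $\delta$.

We now prove (B). Put $\Xi_N^a(u,v)=\sum_q\chi_a(q)Z_N^q$, and omit the arguments when $u=v=1$. Then $t_a=\Xi_N^a/\Xi_N^0$ and $Z_N^q=\frac14\Xi_N^0\sum_{a=0}^3\chi_a(q)t_a$. The differences between the $Z^q_N$ are $\frac12\Xi_N^0(t_a\pm t_k)$, and the corresponding level differences are $\frac12(J_N^a\pm J_N^k)$. Letting $\beta\to\infty$ in (9) gives the ordering of the couplings.

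For $KN\le\beta\le N^5$, the gap and (13) give $Z_N^q=e^{-2\beta\tau(1)}[1+O(e^{-cN})]$. Taking logarithms of ratios of the $Z^q_N$, we find

$$\beta(J_N^a\pm J_N^k)=4(t_a\pm t_k)[1+O(e^{-cN})]+O(3^Ne^{-\gamma\beta}).\tag{17}$$

Adding the two signs with $k=3$ and using (9), we obtain the same relation between $\beta J^a_N$ and $4t_a$ for $a=1,2$.

Because $Y$ is real and symmetric, $\Xi^a_{2\ell}(u,\bar u)$ is a squared norm, and

$$|\Xi^a_{m+\ell}(u,1)|^2\le\Xi^a_{2m}\;\Xi^a_{2\ell}(u,\bar u).\tag{18}$$

Let $N$ be even and $a=1$ or $2$. We first need a crude lower bound on $t_a$, and use Marshall's basis with $k=3$. The trace ${\rm Tr}\,Re^{-\beta H_N}=(\emptyset,X^N_R\emptyset)$ is nonnegative for every rotation $R$ about $l$. Its zeroth Fourier coefficient is thus the largest, so configurations with $S^l_{tot}=0$ carry at least a fraction $1/(2N+1)$ of the partition function.

Each such configuration $m$ is joined to $-m$ by at most $N^2$ of the hops in (8), each of amplitude 1. Therefore $\langle-m|e^{-H_N}|m\rangle\ge e^{-KN}/(N^2)!$. Inserting this in ${\rm Tr}\,Fe^{-H_N}e^{-(\beta-1)H_N}$ gives $t_a\ge e^{-N^3}$ for large $N$ and all $\beta>1$.

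At $\beta=N^4$ the last term of (17) is then negligible. Equation (18), with $u=1$ and $m,\ell=N/2\pm1$, becomes

$$J^a_{N+2}/J^a_N\ge(J^a_N/J^a_{N-2})\,[1-O(e^{-cN})].$$

The ratios increase up to summable errors, so they have a positive limit. The limit is less than 1 by (13), and we call it $e^{-2/\xi_a}$. Thus, for even $N$,

$$J^a_{N+2}/J^a_N\to e^{-2/\xi_a},\qquad J_N^a\le Ke^{-N/\xi_a}.\tag{19}$$

Since $0\le t_3\le t_a$ at even $N$, Eq. (17) also gives $[1-o(1)]J^a_N\le J_N^a+J_N^3\le2J_N^a$. This proves (4) for even segments.

For odd segments (18) gives only an upper bound. A faster decay would change the exponent in (5), so it has to be excluded. We do so by attaching the last spin gradually and using analyticity in $u$.

If $D_a<D_3$, choose $d=3$ and $\Theta=R_3-R_a$. If $D_a=D_3$, choose $d=l$ and $\Theta=-R_a$. In both cases $\Theta$ has nonnegative elements in Marshall's basis. Take $\beta=\kappa N$, with a fixed $\kappa$ so large that (17) applies up to length $2N$ and $3^{2N}e^{-\gamma\beta}\le e^{-3N/\xi_2}$. Define the analytic function

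$$\Phi_N(u)={\rm Tr}\,\Theta\exp\{-\beta[H_N(u,1)-Ne_0-\tau(u)-\tau(1)]\},\qquad u\in U .$$

It has three properties.

First, apply (18) to $\Xi^a_N$ and $\Xi^3_N$ with $\ell$ fixed and $m=N-\ell$. By the result for even lengths, the first factor is at most $e^{-2\beta\tau(1)-2N/\xi_a+o(N)}$. By (16), the second is at most $3^{2\ell}e^{-\beta[2{\rm Re}\,\tau(u)-\eta_\ell]}$, where $\eta_\ell\to0$. Letting $N\to\infty$ and then $\ell\to\infty$, we obtain

$$|\Phi_N(u)|\le e^{-N/\xi_a+o(N)}\tag{20}$$

uniformly on compact subsets of $U$. The same bound holds for $|t_a|$.

Second, the bound is attained at $u=0$. There the last spin is detached, so the thermal average of $R_j$ is $\chi_j(d)+o(1)$ times the value of $t_j$ for the even segment $N-1$. The average of $\Theta$ is thus at least half the value of $t_a$ for that segment. The normalized partition function is $e^{o(N)}$, and hence $\Phi_N(0)=e^{-N/\xi_a+o(N)}$.

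Third, let $1-\eta\le u\le1$ with $\eta$ small. Then $-\eta\le(1-u)(1-2u)\le0$. By (8) and our choice of $d$, the off-diagonal elements of $-H_N(u,1)$ lie between zero and those of $-H_N$. The diagonal elements and $\tau$ change by $O(\eta)$. Therefore

$$0\le\Phi_N(u)\le e^{K\eta N}\Phi_N(1).\tag{21}$$

Now cut a slightly smaller neighborhood $U'$ along $[1-\eta,1]$. Let $\theta>0$ be the harmonic measure of the cut seen from $0$. The two-constants theorem [20] states that

$$\ln|\Phi_N(0)|\le\theta\max_{[1-\eta,1]}\ln|\Phi_N|+(1-\theta)\max_{\partial U'}\ln|\Phi_N| .$$

By the first two properties, the maximum of $|\Phi_N|$ on the cut is at least $e^{-N/\xi_a-o(N)}$. Using (21) and letting $\eta\to0$, we find $\Phi_N(1)=e^{-N/\xi_a+o(N)}$.

If $D_a<D_3$, Eq. (17) turns this into the second relation in (4). The first follows from $|J^3_N|\le|J^a_N|$ and the upper bound on $|t_a|$. If $D_a=D_3$, it gives the first relation directly, and $J_N^3=J_N^a$ by symmetry. This completes (B).

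We can now evaluate (2). In order of increasing energy, the four states have charges $0,1,2,3$ for even $N$ and $3,2,1,0$ for odd $N$. In both cases the excitation energies are

$$\tfrac12(|J_N^2|+J_N^3),\qquad\tfrac12(|J_N^1|+J_N^3),\qquad\tfrac12(|J_N^1|+|J_N^2|).\tag{22}$$

Let $|\mathbf B|=O(T)$ and $x\ge T^{1/4}$. Since $C_N\le KN^2/T^2$, segments with $N>T^{-1/3}$ contribute less than any power of $T$. For the other large $N$, the higher levels change $C_N$ by $O(e^{-c/T})$. The four lowest levels agree with those of (3) up to $O(N^2B^2/\gamma)=o(T)$. The specific heat of four levels is a bounded, uniformly continuous function of their energies divided by $T$.

For (C), fix $x$ and $\eta>0$, and write $\Lambda=\ln(1/T)$. Any fixed finite set of segments contributes $O(e^{-c/T})$. For the other segments with $N\le(1-\eta)\xi_2\Lambda$, Eqs. (4) and (22) show that every nonzero excitation energy exceeds $T^{1-\eta/2}$. They contribute less than any power of $T$. The remaining segments have total weight at most $T^{(1-\eta)\alpha}$, which proves the upper bound.

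For the lower bound, take the largest even $N$ with $J_N^2\ge T$. By the ratio limit in (19), its first excitation energy lies between $T/4$ and $KT$, so $C_N\ge c$. The inequality in (19) gives $N\le\xi_2\Lambda+K$, so its weight is at least $cT^\alpha$.

For (D), the lengths above $\xi_a\Lambda$ have weight $p_a+o(1)$ in $C/x$, and the two parities share every interval equally up to $o(1)$. Bounded lengths have vanishing weight. The lengths within a factor $1\pm\eta$ of $\xi_1\Lambda$ or $\xi_2\Lambda$ have weight $O(\eta)+o(1)$, and we let $\eta\to0$ at the end. Three classes remain.

1. For $N>\xi_1\Lambda$, all couplings are $o(T)$. The levels of (3) are $0,0,\pm Ty$, and $C_N=2c_{1/2}(y)+o(1)$.
2. For $\xi_2\Lambda<N<\xi_1\Lambda$, which requires $D_1<D_2$, the first energy in (22) is $o(T)$ and the other two are much larger than $T$. In an even segment the surviving states, of charges 0 and 1, have no moment. In an odd segment those of charges 3 and 2 are split by $2\mu_1|B_1|$.
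3. For $N<\xi_2\Lambda$, only exact ground states survive. An even segment has one. An odd segment has one if $D_2<D_3$, the doublet just described if $D_1<D_2=D_3$, and a spin-1 triplet in the isotropic case.

Adding the three classes gives (6).

These results explain how the two interpretations of the experiments are related. In the isotropic chain $\xi_1=\xi_2=\xi$, and (6) reduces to

$$\frac Cx=2p\,c_{1/2}\Big(\frac{g\mu_BB}{k_BT}\Big)+\frac{1-p}{2}\,c_1\Big(\frac{g\mu_BB}{k_BT}\Big)+o(1),\qquad p=\Big(\frac{k_BT}{J}\Big)^{x\xi}.\tag{23}$$

The VBS picture is the limit $p\to1$, and the singlet-triplet model is the limit $p\to0$. As a rough illustration, the numerical value $\xi\approx6$ [4] and $k_BT/J=0.01$ give $p\approx0.3$ for $x=0.04$, and $p\approx0.9$ for $x=0.0028$. A rhombic anisotropy changes this picture: it removes the spin-1 term from the limit altogether. In zero field, the exponent is set by the *second* coupling, because the largest coupling alone leaves a doublet unsplit.

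The scope of the proof is limited in three ways. We have not computed $\delta$ and do not claim that it covers the anisotropies of Y₂BaNiO₅. Their smallness enters only through the finite-size inequalities $\Delta\le1/100$, the condition $D_3-D_1<1$ for the detached spin, and the positivity of $\mu_a$. The lengths $\xi_a$ are defined by (19); their identification with the bulk correlation lengths [9], and the expected strict inequality $\xi_1>\xi_2$ for $D_1<D_2$, are not proved here. Finally, as in Ref. [7], the model contains no coupling between different segments.

In conclusion, the four-level description of the diluted Haldane chain follows from the microscopic Hamiltonian, and its splittings have exact decay rates common to even and odd segments. The zero-field specific heat obeys the power law (5) at every concentration. The Schottky anomaly has the limiting form (6), which contains the free $S=1/2$ and singlet-triplet models as opposite limits.
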